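\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Brownian survival among Poisson cylinders]{Annealed and quenched survival of a Brownian motion among Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Brownian motion in $\R^d$ that is killed, at a finite or infinite rate, in the cylinders built on a stationary Poisson process of affine subspaces of codimension $m$. The law of the directions is arbitrary. We find the leading asymptotics, with exact constants, of the logarithm of the annealed survival probability, of the Lifshitz tail, of the ground state energy in a large box and, for a finite killing rate, of the logarithm of the quenched survival probability. This extends the laws of Donsker--Varadhan and Sznitman to traps of infinite extent. The annealed constant solves a shape optimization problem in which volume is replaced by mean shadow. The quenched constant involves one constraint for each linear subspace of $\R^d$ and, in contrast with point traps, is not determined by the Lifshitz tail. We also describe the transition between the two regimes. All constants are explicit for isotropic cylinders.
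\end{abstract}

\maketitle

\noindent{\it Conventions.} We write $\Lambda_r=(-r,r)^d$, $P_E$ for the orthogonal projection onto a subspace $E$, and $|A|$ for the Lebesgue measure of $A$ in the space under consideration. The unit ball of $\R^n$ has volume $\omega_n$ and principal Dirichlet eigenvalue $b_n$. Constants $C$ may depend on all fixed parameters, but never on the scales $R,L,t$. The constant $C_d$ depends on $d$ only.

\section{Introduction and model}\label{sec:intro}

A Brownian particle among Poissonian point traps survives for a long time by staying in a large clearing. On average over the traps, this has a logarithmic cost of order $t^{d/(d+2)}$ \cite{DV}. For a fixed typical configuration the cost is of order $t/(\log t)^{2/d}$ \cite{Sz93,Sz98}. Both constants are known. In this paper we solve the corresponding problems when the points are replaced by lines, planes or affine subspaces of any dimension. The basic example is a random network of infinite fibres in $\R^3$.

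Such traps have non-integrable correlations. A clearing of diameter $R$ costs $R^m$, where $m<d$ is the codimension, and this cost depends on its projections rather than on its volume. Moreover, clearings that are far apart need not be nearly independent. Our main results, Theorems~\ref{thm:ann} to~\ref{thm:trans}, identify the constants for every law of the directions and show how this dependence changes the almost sure behaviour.

\medskip
\noindent{\it Outline.} The rest of this section defines the model and reviews earlier work. Section~\ref{sec:results} introduces the variational problems and states the results, followed by comments. Section~\ref{sec:tools} contains the central large deviation estimate. Survival probabilities are bounded from below in Section~\ref{sec:LB} and from above in Section~\ref{sec:UB}, and the theorems are deduced in Section~\ref{sec:proof}. Two deterministic lemmas are proved in the appendices.

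\subsection{Brownian motion among Poisson cylinders}

Fix $d\ge2$ and $1\le m\le d-1$. Let $Q$ be a finite non-zero Borel measure on the Grassmannian of $m$-dimensional linear subspaces of $\R^d$. A \emph{flat} is an affine subspace $F=y+E^\perp$ with $\dim E=m$ and $y\in E$, and we identify it with the pair $(E,y)$. Under $\PP$, let $\Pi$ be a Poisson process of flats with the translation invariant intensity
\[
\Theta(dF)=Q(dE)\,dy .
\]
We say that $\Pi$ is \emph{isotropic with intensity $u$} if $Q$ is $u$ times the uniform probability measure. Given $\beta\in(0,\infty]$, we set
\[
V(x)=\beta\,\#\{F\in\Pi:\ \dist(x,F)\le1\},\qquad \infty\cdot0=0 .
\]
Let $X$ be a Brownian motion with generator $\Delta$, started at $x$ under $\mathrm P_x$. The \emph{quenched survival probability} is
\[
Z_t(x)=\mathrm E_x\Big[\exp\Big(-\int_0^tV(X_s)\,ds\Big)\Big],\qquad Z_t=Z_t(0),
\]
and $\EE Z_t$ is the \emph{annealed} one. The cylinders are \emph{soft} if $\beta<\infty$ and \emph{hard} otherwise.

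\subsection{Shadows of the Wiener sausage and Lifshitz tails}

Let $W_t$ be the closed unit neighbourhood of $X_{[0,t]}$. For hard cylinders,
\[
\EE Z_t=\mathrm E_0\Big[\exp\Big(-\int|P_EW_t|\,Q(dE)\Big)\Big].
\]
The annealed problem thus asks for the Laplace asymptotics of the mean shadow of the Wiener sausage.

The model is also that of the random Schr\"odinger operator $H=-\Delta+V$. Put $\cE(\psi)=\int|\nabla\psi|^2$ and, for a bounded open set $U$,
\[
\lambda_V(U)=\inf\Big\{\cE(\psi)+\int V\psi^2:\ \psi\in H^1_0(U),\ \|\psi\|_2=1\Big\},\qquad \mu(U)=\lambda_0(U).
\]
The integrated density of states $N$ is characterized by $\int e^{-t\lambda}\,dN(\lambda)=\EE[e^{-tH}(0,0)]$, where the kernel is given by the Feynman--Kac formula for the Brownian bridge.

\subsection{Trapping in correlated media}

For Poissonian points, the annealed law is due to Donsker and Varadhan \cite{DV}, the Lifshitz tail to Nakao \cite{Na} and Pastur \cite{Pa}, and the quenched law to Sznitman \cite{Sz93}. The passage from quenched to annealed behaviour was studied on the lattice by Ben Arous, Molchanov and Ram\'irez \cite{BMR}.

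Extending this theory to potentials with long-range correlations is one of the problems put forward by K\"onig \cite[Section 7.2]{Ko}. Results are available for Gibbsian points \cite{SzG} and perturbed lattices \cite{Fu1}, among others. Fukushima \cite{Fu2} derived from the Lifshitz tail a general upper bound on the quenched survival probability, which is sharp for Poissonian points.

For traps of infinite extent, the closest work we know is that of Goldman \cite{Go}. He treats the annealed problem for hard isotropic lines in the plane, through the perimeter of the convex hull of the Brownian bridge. Convex hulls no longer describe the problem when the flats can be crossed or have codimension at least two. Poisson cylinders have been studied for their percolation \cite{TW} and covering \cite{BM} properties. To our knowledge their survival asymptotics were open, even for isotropic cylinders in $\R^3$.

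\section{Results}\label{sec:results}

We first define the constants that appear in the theorems.

\subsection{The cost of a clearing}

For a bounded open or compact set $U$ and a linear subspace $S\ne\{0\}$ of $\R^d$, let
\[
\Phi_S(U)=\int_{\{E\subset S\}}|P_EU|\,Q(dE),\qquad \Phi=\Phi_{\R^d}.
\]
The probability that no flat meets $U$ is $e^{-\Phi(U)}$, and $\Phi_S$ is the part of this cost due to flats invariant under translation by $S^\perp$. For $\alpha\in(0,\infty]$, let $\cU_\alpha$ be the family of non-empty bounded open sets such that
\begin{equation}\label{eq:constraints}
\Phi_S(U)\le\alpha\dim S\qquad\text{for every subspace }S\neq\{0\}.
\end{equation}
We define
\[
\kappa=\inf_{\Phi(U)\le1}\mu(U),\qquad
\kappa_*=\inf_{U\in\cU_1}\mu(U),\qquad
\chi(\alpha)=\inf_{U\in\cU_\alpha}\{\mu(U)+\Phi(U)\},
\]
and write $\chi=\chi(\infty)$.

In the isotropic case these problems are solved by the next inequality, which is classical for convex sets. An isoperimetric inequality for the mean shadow of general compact sets was recently obtained by Karasev, Petrunin and Plakhov \cite{KPP}. We claim no novelty for the version below, and derive it from known facts on Riesz capacities in Appendix~\ref{app:shadow}.

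\begin{lemma}\label{lem:shadow}
If $\Pi$ is isotropic with intensity $u$ and $U$ is a bounded open set with $|U|=\omega_dr^d$, then $\Phi(U)\ge u\,\omega_mr^m$.
\end{lemma}

\begin{proposition}\label{prop:const}
We have $0<\kappa<\infty$ and
\[
\chi=\frac{m+2}{2}\Big(\frac{2\kappa}{m}\Big)^{\frac m{m+2}},\qquad
d^{-2/m}\kappa\le\kappa_*\le m^{-2/m}\kappa .
\]
If $Q\{E\subset S\}=0$ for every proper subspace $S$, then $\kappa_*=d^{-2/m}\kappa$. This holds in the isotropic case, where moreover $\kappa=b_d\,(u\,\omega_m)^{2/m}$.
\end{proposition}

\begin{proof}
Since $U\subset P_EU+E^\perp$, the Faber--Krahn inequality in $E$ gives
\begin{equation}\label{eq:FK}
\mu(U)\ge b_m\big(\omega_m/|P_EU|\big)^{2/m}\qquad\text{for every }E.
\end{equation}
Hence $\kappa>0$, while small balls show that $\kappa<\infty$. From $\mu(sU)=s^{-2}\mu(U)$ and $\Phi_S(sU)=s^m\Phi_S(U)$ we get $\inf_{\Phi(U)\le v}\mu(U)=\kappa v^{-2/m}$. Therefore $\chi=\min_{v>0}\{v+\kappa v^{-2/m}\}$, which is the stated value.

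The constraints defining $\cU_1$ imply $\Phi(U)\le d$, and they reduce to it if $Q\{E\subset S\}=0$ for all proper $S$. They are implied by $\Phi(U)\le m$, because $\Phi_S=0$ when $\dim S<m$. Finally, in the isotropic case balls minimize both $\mu$ and $\Phi$ at fixed volume, by the Faber--Krahn inequality and Lemma~\ref{lem:shadow}.
\end{proof}

\subsection{Statement of the results}

The scales can be guessed as follows. Staying in $RU$ until time $t$ costs $t\mu(U)/R^2$, and emptying $RU$ costs $R^m\Phi(U)$. The two are comparable when $t=R^{m+2}$. In a fixed environment the clearing must instead be found in a box $\Lambda_L$. The flats with $E\subset S$ only see the position of the clearing through its projection on $S$. As far as they are concerned, the box offers about $L^{\dim S}$ trials. With $L=e^{\alpha R^m}$, this leads to \eqref{eq:constraints}.

\begin{theorem}[Annealed law and Lifshitz tail]\label{thm:ann}
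For every $Q$ and $\beta\in(0,\infty]$,
\[
\lim_{t\to\infty}t^{-\frac m{m+2}}\log\EE Z_t=-\chi,\qquad
\lim_{\lambda\downarrow0}\lambda^{m/2}\log N(\lambda)=-\kappa^{m/2}.
\]
\end{theorem}

\begin{theorem}[Quenched law]\label{thm:que}
For every $Q$ and $\beta\in(0,\infty]$, almost surely,
\[
\lim_{r\to\infty}(\log r)^{2/m}\lambda_V(\Lambda_r)=\kappa_* .
\]
If $\beta<\infty$, then also, almost surely,
\[
\lim_{t\to\infty}\frac{(\log t)^{2/m}}{t}\log Z_t=-\kappa_* .
\]
\end{theorem}

\begin{theorem}[Transition]\label{thm:trans}
Let $\alpha\in(0,\infty)$ and $L_t=\exp(\alpha t^{m/(m+2)})$. For every $Q$ and $\beta\in(0,\infty]$, almost surely,
\[
\lim_{t\to\infty}t^{-\frac m{m+2}}\log\Big(\frac1{|\Lambda_{L_t}|}\int_{\Lambda_{L_t}}Z_t(x)\,dx\Big)=-\chi(\alpha).
\]
\end{theorem}

\subsection{Comments}\mbox{}

\smallskip\noindent{\bf 1.} For isotropic cylinders around lines in $\R^3$ we have $m=2$ and $\kappa=\pi^3u$. Thus
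\[
\log\EE Z_t\sim-2\pi^{3/2}\sqrt{ut},\qquad \log N(\lambda)\sim-\frac{\pi^3u}{\lambda},\qquad \log Z_t\sim-\frac{\pi^3u}{3}\,\frac t{\log t},
\]
the last relation being for soft cylinders.

\smallskip\noindent{\bf 2.} The Lifshitz tail does not determine the quenched constant. Indeed, let $Q$ be $\delta_{E_0}$ plus $\eps$ times the uniform law. The constraint for $S=E_0$ and \eqref{eq:FK} give $\kappa_*\ge b_m(\omega_m/m)^{2/m}$. Testing with the product of a ball of $E_0$ and a large ball of $E_0^\perp$ gives $\limsup_{\eps\to0}\kappa\le b_m\omega_m^{2/m}$. Hence $\kappa_*/\kappa\to m^{-2/m}$ as $\eps\to0$. The isotropic process with the same $\kappa$ has $\kappa_*/\kappa=d^{-2/m}$.

\smallskip\noindent{\bf 3.} The constraints \eqref{eq:constraints} resemble those of the non-hierarchical random energy model of Bolthausen and Kistler \cite{BK}, with linear subspaces in place of sets of coordinates. They may become active one after the other. As a check, take $m=1$ and let $Q$ give mass $u_i>0$ to the $i$-th coordinate axis. Boxes are then optimal, and
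\[
\kappa_*=\pi^2\sum_iu_i^2,\qquad \chi(\alpha)=\sum_i\ \min_{0<a\le\alpha/u_i}\Big\{\frac{\pi^2}{a^2}+u_ia\Big\},
\]
with transitions at $\alpha=(2\pi^2u_i^2)^{1/3}$. This agrees with separation of variables, which is available in this special case.

\smallskip\noindent{\bf 4.} Two questions are not settled here. For hard cylinders we prove only the upper bound on $Z_t$ in Theorem~\ref{thm:que}. The lower bound fails when the origin lies in a bounded vacant component, and otherwise calls for estimates on distances in the vacant set. Also, we do not describe the trajectory conditioned on survival.

\section{Key tools}\label{sec:tools}

Here and in Section~\ref{sec:UB} we assume $\beta<\infty$. Our aim is to bound the probability that \emph{some} function close to a given profile has moderate potential energy. We need a union bound with $e^{o(R^m)}$ terms, although the clearing has volume of order $R^d$. We obtain it by recording only the averages of a function over cylinders.

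\subsection{Notation}

For $R\ge2$, the rescaled process $\Pi_R=\{F/R:F\in\Pi\}$ is Poisson with intensity $R^m\Theta$. Set
\[
V_R^S(x)=\beta R^2\,\#\{(E,y)\in\Pi_R:\ E\subset S,\ |P_Ex-y|\le1/R\}.
\]
Then $V_R^S\le V_R:=V_R^{\R^d}=R^2V(R\,\cdot)$, and
\begin{equation}\label{eq:inv}
V^S_R(x+z)=V^S_R(x+P_Sz),\qquad x,z\in\R^d .
\end{equation}
For $M\ge1$, the set of \emph{profiles}
\[
\cK_M=\{\psi\in H^1_0(\Lambda_M):\ \psi\ge0,\ \|\psi\|_2=1,\ \cE(\psi)\le M\}
\]
is compact in $L^2$, and $\cE$ is lower semicontinuous on it. The integral $T\psi(F)=\int_F\psi$ is defined for $\Theta$-almost every $F$. We extend the cost to profiles by
\[
\Phi_S(\psi)=\Theta\{(E,y):\ E\subset S,\ T\psi(E,y)>0\}<\infty,\qquad\Phi(\psi)=\Phi_{\R^d}(\psi).
\]

Let $w$ be the multiple of $r\mapsto(1-r)_+$ such that $\int_{\R^m}w(|y|)\,dy=1$, and put
\[
\ell_F(\varphi)=R^m\int w\big(R\dist(x,F)\big)\varphi(x)\,dx .
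\]
The tube $\{x\in\Lambda_M:\dist(x,F)\le1/R\}$ has volume at most $CR^{-m}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\ell_F(\varphi)^2\le CR^m\int_{\{\dist(x,F)\le1/R\}}\varphi(x)^2\,dx,\qquad\varphi\in H^1_0(\Lambda_M).
\end{equation}
For fixed $E$, the function $y\mapsto\ell_{(E,y)}(\varphi)$ is the convolution of $T\varphi(E,\cdot)$ with a probability density supported in the ball of radius $1/R$. We also have $\int_E|T\varphi(E,y)|\,dy\le\|\varphi\|_1$ and $\|\psi(\cdot+h)-\psi\|_2\le|h|\cE(\psi)^{1/2}$. It follows that
\begin{equation}\label{eq:L1}
\int|\ell_F(\varphi)-T\psi(F)|\,\Theta(dF)\le C\big(\|\varphi-\psi\|_2+1/R\big),\qquad\varphi,\psi\in\cK_M .
\end{equation}

\subsection{A covering lemma}

The iteration in the next proof is the perceptron algorithm. Its use for covering numbers of linear classes is due to Zhang \cite{Zh}.

\begin{lemma}\label{lem:cover}
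Fix $M\ge1$ and $\eta>0$. For $R\ge2$ there is a deterministic set $\cN_R\subset H^1_0(\Lambda_M)$ with $\log\#\cN_R\le CR^{m-1}\log R$ such that every $\varphi\in\cK_M$ satisfies $\sup_F|\ell_F(\varphi-g)|\le\eta$ for some $g\in\cN_R$.
\end{lemma}

\begin{proof}
Equip $H^1_0(\Lambda_M)$ with the Hilbert norm $\cE^{1/2}$, and let $k_F$ be the vector representing $\ell_F$. The tube in \eqref{eq:CS} lies in a slab of width $2/R$. On almost every line orthogonal to this slab, $\sup\varphi^2$ is at most $C$ times the integral of $|\nabla\varphi|^2$ along the line. So the integral in \eqref{eq:CS} is at most $C\cE(\varphi)/R$, and
\[
\cE(k_F)\le\sigma^2:=CR^{m-1}\qquad\text{for all }F.
\]
Uniformly in $x\in\Lambda_M$, the kernel $R^mw(R|P_Ex-y|)$ is $CR^{m+1}$-Lipschitz in $(P_E,y)$ and vanishes for $|y|>C$. Hence there is a set $\mathcal D$ of at most $R^C$ flats such that every $k_F$ is within distance $\eta/(2\sqrt M)$ of some $k_{F'}$ with $F'\in\mathcal D$.

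Given $\varphi\in\cK_M$, start from $g=0$. As long as some $F\in\mathcal D$ has $|\ell_F(\varphi-g)|>\eta/2$, add $\pm\eta k_F/(2\sigma^2)$ to $g$, with the sign of $\ell_F(\varphi-g)$. Each step lowers $\cE(\varphi-g)$ by at least
\[
\frac{\eta^2}{2\sigma^2}-\frac{\eta^2}{4\sigma^2}=\frac{\eta^2}{4\sigma^2}.
\]
The procedure therefore stops after at most $n=\lfloor4M\sigma^2/\eta^2\rfloor$ steps. At that point $|\ell_F(\varphi-g)|\le\eta/2$ on $\mathcal D$ and $\cE(\varphi-g)\le M$, so $|\ell_F(\varphi-g)|\le\eta$ for every $F$. The set $\cN_R$ of possible outputs has at most $(2\#\mathcal D+1)^n$ elements.
\end{proof}

\subsection{The probability of a profile}

For $\psi\in\cK_M$, $\delta\in(0,1]$ and $z\in\R^d$, let $A_R^z(\psi,\delta,S)$ be the event that there exist $\varphi\in\cK_M$ and $h\in\R^d$ with
\[
\|\varphi-\psi\|_2<\delta,\qquad|h|<\delta,\qquad\int V^S_R(x+z+h)\,\varphi(x)^2\,dx<M .
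\]
It is measurable, since $(\varphi,h)$ can be restricted to a countable dense set. Its probability does not depend on $z$.

\begin{proposition}\label{prop:key}
For all $M\ge1$, $\psi\in\cK_M$, $S$ and $\eps>0$, there is $\delta>0$ such that, for $R$ large enough,
\[
\PP\big(A^0_R(\psi,\delta,S)\big)\le\exp\big(-(\Phi_S(\psi)-\eps)R^m\big).
\]
\end{proposition}

\begin{proof}
In this proof we only consider flats with $E\subset S$. We may assume that $v:=\Phi_S(\psi)-2\eps/3$ is positive. Choose $\eta>0$ such that $\Theta\{T\psi>4\eta\}\ge v+\eps/3$.

Suppose that the event occurs, and let $f=\varphi(\cdot-h)$. Then
\[
f\in\cK_{M+1},\qquad\|f-\psi\|_2\le(1+\sqrt M)\delta,\qquad\int V^S_Rf^2<M.
\]
By \eqref{eq:L1} and Markov's inequality, we can fix a deterministic $\delta$ so that, for large $R$,
\begin{equation}\label{eq:many}
\Theta\{F:\ell_F(f)>3\eta\}\ge v .
\end{equation}
On the other hand, summing \eqref{eq:CS} over the flats of the process gives
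\begin{equation}\label{eq:few}
\#\{F\in\Pi_R:\ell_F(f)>\eta\}\le\frac{CR^m}{\eta^2\beta R^2}\int V_R^Sf^2\le n_R:=CR^{m-2}.
\end{equation}
Apply Lemma~\ref{lem:cover} with parameters $M+1$ and $\eta$, and let $g\in\cN_R$ approximate $f$. The set $\mathcal S_g=\{F:\ell_F(g)>2\eta\}$ satisfies
\[
\{F:\ell_F(f)>3\eta\}\subset\mathcal S_g\subset\{F:\ell_F(f)>\eta\}.
\]
By \eqref{eq:many} and \eqref{eq:few}, it has $\Theta$-measure at least $v$ and contains at most $n_R$ flats of $\Pi_R$.

For each fixed $g$ with $\Theta(\mathcal S_g)\ge v$, the number $\xi$ of flats of $\Pi_R$ in $\mathcal S_g$ is Poisson with mean at least $vR^m$. Thus
\[
\PP(\xi\le n_R)\le R^{n_R}\,\EE[R^{-\xi}]\le\exp\big(n_R\log R-(1-1/R)vR^m\big).
\]
We conclude by summing over $g$, since $n_R\log R+\log\#\cN_R=o(R^m)$.
\end{proof}

\subsection{From profiles to open sets}

Projections are not continuous under small changes of volume, so the costs of profiles and of open sets have to be compared. Call $\psi\in\cK_M$ \emph{$\alpha$-admissible} if $\Phi_S(\psi)\le\alpha\dim S$ for all $S\ne\{0\}$. The following lemma is proved in Appendix~\ref{app:relax}.

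\begin{lemma}\label{lem:relax}
Let $\alpha\in(0,\infty]$. If $\psi$ is $\alpha$-admissible, then $\cE(\psi)+\Phi(\psi)\ge\chi(\alpha)$. If $\psi$ is $1$-admissible, then $\cE(\psi)\ge\kappa_*$.
\end{lemma}

\section{Lower bound}\label{sec:LB}

We show here that the constraints \eqref{eq:constraints} are the only obstruction to finding a clearing.

\begin{proposition}\label{prop:holes}
Let $\alpha\in(0,\infty)$, $U\in\cU_\alpha$ and $\eps>0$. Put $L=e^{\alpha R^m}$ and $L'=L/R^2$. There is a bounded open set $U_0$ with $\mu(U_0)\le\mu(U)+\eps$ such that almost surely, for all large $R$ with $R^m\in\N$,
\[
\big|\{z\in\Lambda_{L'}:\ V=0\text{ on }R(z+U_0)\}\big|\ge\tfrac12e^{-\Phi(U)R^m}|\Lambda_{L'}| .
\]
\end{proposition}

The proof is a second moment computation. Its geometric input is the following lemma, which assumes no regularity of the measure.

\begin{lemma}\label{lem:overlap}
Let $\theta\in(0,1)$, and let $\nu$ be a non-zero measure on the Grassmannian with $\nu\{E\subset S\}\le(1-\theta)\dim S$ for all $S$. Set
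\[
q_\delta(x)=\nu\{E:|P_Ex|\le\delta\},\qquad s_j=(1-\theta)j+\theta/2 .
\]
There is $C$ such that $|\{x\in\Lambda_2:q_\delta(x)>s_{j-1}\}|\le C\delta^j$ for all $\delta>0$ and $1\le j\le d$.
\end{lemma}

\begin{proof}
Let $D(E,S)=\max\{\dist(v,S):v\in E,\ |v|=1\}$, which vanishes exactly when $E\subset S$. We claim that there is $\rho>0$ such that
\begin{equation}\label{eq:robust}
\nu\{E:D(E,S)\le\rho\}\le(1-\theta)\dim S+\theta/4\qquad\text{for all }S.
\end{equation}
Otherwise \eqref{eq:robust} fails along a sequence $\rho_n\to0$, $S_n\to S$, with $\dim S_n=\dim S$. For every $\rho'>0$ we eventually have $\{D(\cdot,S_n)\le\rho_n\}\subset\{D(\cdot,S)\le\rho'\}$. Letting $\rho'\to0$ contradicts the assumption on $\nu$.

Let $|\nu|$ be the total mass, and draw $E_1,\dots,E_j$ independently with law $\nu/|\nu|$. Starting from $S_0=\{0\}$, choose measurably a unit vector $v_i\in E_i$ with $\dist(v_i,S_{i-1})=D(E_i,S_{i-1})$, and put $S_i=S_{i-1}+\R v_i$. Consider the event
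\[
\Gamma_x=\{|P_{E_i}x|\le\delta\text{ and }D(E_i,S_{i-1})>\rho\text{ for all }i\le j\}.
\]
Suppose that $q_\delta(x)>s_{j-1}$. Since $\dim S_{i-1}\le j-1$, successive conditioning and \eqref{eq:robust} show that $\Gamma_x$ has probability at least $(\theta/(4|\nu|))^j$.

On $\Gamma_x$, the vectors $v_1,\dots,v_j$ span a parallelepiped of $j$-dimensional volume at least $\rho^j$, and $|v_i\cdot x|\le\delta$ for all $i$. So for every outcome of the draw, the set of $x\in\Lambda_2$ for which $\Gamma_x$ holds has volume at most $C(\delta/\rho)^j$. The lemma follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holes}]
Take $\theta>0$ so small that $U_1=(1-\theta)^{1/m}U$ satisfies $\mu(U_1)<\mu(U)+\eps$. Then choose an open set $U_0$ with closure in $U_1$ and $\mu(U_0)\le\mu(U)+\eps$. Call $z$ \emph{free} if no flat of $\Pi_R$ meets $z+U_1$. For large $R$, this implies $V=0$ on $R(z+U_0)$. Let $Y$ be the proportion of free points in $\Lambda_{L'}$, so that
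\[
\EE Y=e^{-\Phi(U_1)R^m}\ge e^{-\Phi(U)R^m}.
\]

The measure $\nu(dE)=\alpha^{-1}|P_EU_1|\,Q(dE)$ satisfies the assumption of Lemma~\ref{lem:overlap}. With $\delta=\operatorname{diam}(U_1)/L'$,
\[
\frac{\PP(z\text{ and }z'\text{ are free})}{(\EE Y)^2}
=\exp\Big(R^m\!\int|P_E(z+U_1)\cap P_E(z'+U_1)|\,Q(dE)\Big)\le L^{q_\delta((z-z')/L')}.
\]
Hence $\operatorname{Var}Y\le(\EE Y)^2\int_{\Lambda_2}(L^{q_\delta(x)}-1)\,dx$. We split this integral according to the value of $q_\delta$, which is at most $s_d$. On $\{q_\delta\le s_0\}$ we use $L^{q_\delta}-1\le q_\delta L^{\theta/2}\log L$ and $\int_{\Lambda_2}q_\delta\le C\delta$. On $\{s_{j-1}<q_\delta\le s_j\}$ we use Lemma~\ref{lem:overlap}. Since $\delta\le CR^2/L$, we obtain
\[
\frac{\operatorname{Var}Y}{(\EE Y)^2}\le C\delta L^{\theta/2}\log L+C\sum_{j=1}^d\delta^jL^{(1-\theta)j+\theta/2}\le CR^{2d}L^{-\theta/2}\log L .
\]
This is summable over $R^m\in\N$. Chebyshev's inequality and the Borel--Cantelli lemma give $Y\ge\EE Y/2$ eventually.
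\end{proof}

We record how a clearing is used. Let $\varphi_0\ge0$ be a principal Dirichlet eigenfunction of $U_0$ with supremum $1$, and let $B_0\subset U_0$ be a ball on which $\varphi_0\ge1/2$. If $V=0$ on $R(z+U_0)$, then keeping only the paths that stay in this set gives
\begin{equation}\label{eq:confine}
Z_t(R(z+x))\ge\varphi_0(x)\,e^{-t\mu(U_0)/R^2}\ge\tfrac12e^{-t\mu(U_0)/R^2},\qquad x\in B_0,\ t\ge0.
\end{equation}

\section{Upper bound}\label{sec:UB}

Recall that $\beta<\infty$. For $M\ge1$ and $z\in\R^d$, define the rescaled local eigenvalue
\[
e_z=R^2\lambda_V\big(R(z+\Lambda_M)\big).
\]
We first reduce the problem to these quantities by standard arguments.

\begin{lemma}\label{lem:local}
For all $x\in\R^d$, $r>0$ and $t>1$,
\begin{align}
R^2\lambda_V\big(R(x+\Lambda_r)\big)&\ge\min\{e_z:\ z\in M\Z^d\cap(x+\Lambda_{r+M})\}-C_dM^{-2},\label{eq:IMS}\\
Z_t(x)&\le2d\,e^{-t/4}+Ct^{d/2}e^{-(t-1)\lambda_V(x+\Lambda_t)}.\label{eq:spec}
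\end{align}
Consequently, if $t=R^{m+2}$ and $R$ is large,
\begin{equation}\label{eq:sum}
Z_t(Rx)\le t^Ce^{C_dR^m/M^2}\sum_{z\in M\Z^d\cap(x+\Lambda_{t+M})}e^{-R^m(e_z\wedge M)} .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(\Lambda_1)$ with $\sum_{k\in\Z^d}\zeta(\cdot-k)^2=1$, and set $\zeta_z=\zeta((\cdot-z)/M)$ for $z\in M\Z^d$. Then
\[
\sum_z\cE(\zeta_z\psi)=\cE(\psi)+\int\psi^2\sum_z|\nabla\zeta_z|^2\le\cE(\psi)+C_dM^{-2}\|\psi\|_2^2 .
\]
Since $\cE(\zeta_z\psi)+\int V_R\zeta_z^2\psi^2\ge e_z\|\zeta_z\psi\|_2^2$, summing over $z$ proves \eqref{eq:IMS}.

The motion leaves $\Lambda=x+\Lambda_t$ before time $t$ with probability at most $2de^{-t/4}$. For the other paths, we ignore the killing during the first unit of time. Their contribution is then at most the scalar product of the Gaussian kernel at time one with $e^{-(t-1)H_\Lambda}\mathbf 1_\Lambda$, where $H_\Lambda$ is the Dirichlet restriction of $H$. The Cauchy--Schwarz inequality gives \eqref{eq:spec}. Finally, \eqref{eq:sum} follows from the two bounds, because $e^{-t/4}\le e^{-MR^m}$ for large $R$.
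\end{proof}

We now construct an event of good environments, on which only nearly admissible profiles occur.

\begin{proposition}\label{prop:good}
Let $\alpha\in(0,\infty]$, $M\ge1$ and $\eps>0$. Put $L=e^{\alpha R^m}$, with $\Lambda_\infty=\R^d$. There are $\gamma>0$ and events $\Omega_R$, equal to the whole space if $\alpha=\infty$, such that for large $R$ we have $\PP(\Omega_R^c)\le Ce^{-\gamma R^m}$ and
\begin{equation}\label{eq:good}
\EE\big[e^{-R^m(e_z\wedge M)};\,\Omega_R\big]\le Ce^{-R^m((\chi(\alpha)-2\eps)\wedge M)},\qquad z\in\Lambda_L .
\end{equation}
If $\alpha=1$, then on $\Omega_R$ we also have $e_z\ge(\kappa_*-\eps)\wedge M$ for all $z\in\Lambda_L$.
\end{proposition}

\begin{proof}
\textbf{Step 1. A finite cover.} We attach a radius $\delta_\psi>0$ to each $\psi\in\cK_M$ by means of Proposition~\ref{prop:key}. If $\psi$ is $\alpha$-admissible, we require that for large $R$
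\[
\PP\big(A_R^0(\psi,\delta_\psi,\R^d)\big)\le e^{-(\Phi(\psi)-\eps)R^m},
\]
and, by lower semicontinuity, that $\cE(\varphi)\ge\cE(\psi)-\eps$ whenever $\varphi\in\cK_M$ and $\|\varphi-\psi\|_2<\delta_\psi$. If $\psi$ is not $\alpha$-admissible, there are $S_\psi$ and $\gamma_\psi>0$ with $\Phi_{S_\psi}(\psi)=\alpha\dim S_\psi+2\gamma_\psi$. We then require that for large $R$
\begin{equation}\label{eq:bad}
\PP\big(A_R^0(\psi,\delta_\psi,S_\psi)\big)\le L^{-\dim S_\psi}e^{-\gamma_\psi R^m}.
\end{equation}
By compactness, $\cK_M$ is covered by the open $L^2$-balls of radius $\delta_\psi$ around the elements $\psi$ of a finite set $\Psi$, which does not depend on $R$.

\smallskip\noindent\textbf{Step 2. Good environments.} For each non-admissible $\psi\in\Psi$, cover $P_{S_\psi}\Lambda_L$ by at most $CL^{\dim S_\psi}$ open balls of radius $\delta_\psi$. Let $\Omega_R$ be the event that $A_R^{z'}(\psi,\delta_\psi,S_\psi)$ fails for all such $\psi$ and all centres $z'$ of these balls. The bound on $\PP(\Omega_R^c)$ follows from \eqref{eq:bad}. If $\alpha=\infty$, all profiles are admissible and $\Omega_R$ is the whole space.

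\smallskip\noindent\textbf{Step 3. Conclusion.} Suppose that $\Omega_R$ holds, $z\in\Lambda_L$ and $e_z\le M$. Let $\varphi$ be the positive normalized ground state of $-\Delta+V_R(\cdot+z)$ in $\Lambda_M$. Then $\varphi\in\cK_M$ and $\int V_R(x+z)\varphi(x)^2\,dx<M$. Pick $\psi\in\Psi$ with $\|\varphi-\psi\|_2<\delta_\psi$.

If $\psi$ were not admissible, we could write $P_{S_\psi}z=z'+h$ with $z'$ a centre and $|h|<\delta_\psi$. By \eqref{eq:inv}, the event $A_R^{z'}(\psi,\delta_\psi,S_\psi)$ would occur, which is excluded. So $\psi$ is admissible, $A^z_R(\psi,\delta_\psi,\R^d)$ occurs, and $e_z\ge\cE(\varphi)\ge\cE(\psi)-\eps$. The left side of \eqref{eq:good} is therefore at most
\[
e^{-MR^m}+\sum_{\psi\in\Psi\text{ admissible}}e^{-(\cE(\psi)+\Phi(\psi)-2\eps)R^m}.
\]
Both assertions now follow from Lemma~\ref{lem:relax}.
\end{proof}

\section{Proof of Theorems~\ref{thm:ann}, \ref{thm:que} and~\ref{thm:trans}}\label{sec:proof}

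Survival probabilities decrease and eigenvalues increase with $\beta$. We may thus assume $\beta<\infty$ whenever we use Section~\ref{sec:UB}. Section~\ref{sec:LB} applies to every $\beta$. Throughout, $\eps>0$ is arbitrary.

\subsection{Proof of Theorem~\ref{thm:ann}}

Let $t=R^{m+2}$, and choose $M\ge1\vee\chi$ with $C_dM^{-2}\le\eps$. By \eqref{eq:sum} and \eqref{eq:good} with $\alpha=\infty$,
\[
\EE Z_t\le t^Ce^{-(\chi-3\eps)R^m}.
\]
Conversely, take a bounded open set $U$ and an open set $U_0$ with closure in $U$ such that $\mu(U_0)+\Phi(U)\le\chi+\eps$. For large $R$, the potential vanishes on $RU_0$ with probability at least $e^{-\Phi(U)R^m}$. Stationarity and \eqref{eq:confine} give $\EE Z_t\ge\frac12e^{-(\chi+\eps)R^m}$. This proves the first limit.

On the same event, $\int_{RU_0}e^{-tH}(x,x)\,dx$ is at least the trace of the Dirichlet heat semigroup of $RU_0$, hence at least $e^{-\mu(U_0)R^m}$. Also, $e^{-tH}(0,0)\le(4\pi)^{-d/2}Z_{t-1}$ in every environment. Therefore
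\[
|RU_0|^{-1}e^{-(\chi+\eps)R^m}\le\int e^{-t\lambda}\,dN(\lambda)\le\EE Z_{t-1}.
\]
By de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT}, for $A,p>0$ one has $-\log N(\lambda)\sim A\lambda^{-p}$ as $\lambda\downarrow0$ if and only if
\[
-\log\int e^{-t\lambda}\,dN(\lambda)\sim\min_{s>0}\{As^{-p}+ts\}\qquad\text{as }t\to\infty .
\]
For $p=m/2$ and $A=\kappa^{m/2}$ this minimum equals $\chi t^{m/(m+2)}$, which proves the second limit. \qed

\subsection{Proof of Theorem~\ref{thm:que}}

We take $\alpha=1$, so that $L=e^{R^m}$. Choose $U\in\cU_1$ with $\mu(U)\le\kappa_*+\eps$. Apply Proposition~\ref{prop:holes} with $R^m=\lfloor\log r\rfloor$. Almost surely, for large $r$, the box $\Lambda_r$ contains a set $R(z+U_0)$ on which $V=0$. Hence $R^2\lambda_V(\Lambda_r)\le\kappa_*+2\eps$.

For the converse, take $R^m=\lceil\log r\rceil$ and $M\ge1\vee\kappa_*$ with $C_dM^{-2}\le\eps$. By the Borel--Cantelli lemma, $\Omega_R$ holds almost surely for large $r$. Then \eqref{eq:IMS} and Proposition~\ref{prop:good} give $R^2\lambda_V(\Lambda_r)\ge\kappa_*-2\eps$. This proves the first limit. Together with \eqref{eq:spec}, it also gives the upper bound on $Z_t$.

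It remains to bound $Z_t$ from below when $\beta<\infty$. Let $R^m=\lfloor\log(t/(\log t)^4)\rfloor$. By Proposition~\ref{prop:holes} and \eqref{eq:confine}, almost surely for large $t$ there is a unit ball $B\subset\Lambda_L$ on which
\[
Z_{t-L}(\cdot)\ge\tfrac12e^{-(\kappa_*+2\eps)t/R^2}.
\]
The number of cylinders meeting a unit cube is Poisson with a fixed mean. It exceeds $\log L$ with a probability smaller than any negative power of $L$. So almost surely $V\le\beta\log L$ on $\Lambda_{2L}$ for all large $R^m\in\N$.

The density of $X_L$ is at least $e^{-CL}$ on $\Lambda_L$. For large $L$, a bridge of duration $L$ from $0$ to a point of $\Lambda_L$ stays in $\Lambda_{2L}$ with probability at least $1/2$. The Markov property at time $L$ now gives
\[
\log Z_t\ge-CL\log L-(\kappa_*+2\eps)\,t/R^2 .
\]
Since $L\log L\le t/(\log t)^3$ and $R^2\sim(\log t)^{2/m}$, the first term is negligible. \qed

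\subsection{Proof of Theorem~\ref{thm:trans}}

For $n\in\N$, let $R=n^{1/m}$, $t_n=R^{m+2}$ and $L=e^{\alpha n}$, and put
\[
I_n^\pm=\frac1{|\Lambda_L|}\int_{\Lambda_{e^{\pm\alpha}L}}Z_{t_n}(x)\,dx .
\]
For $t_n\le t\le t_{n+1}$, the spatial average in the theorem lies between $I^-_{n+1}$ and $I_n^+$.

Choose $U\in\cU_\alpha$ with $\mu(U)+\Phi(U)\le\chi(\alpha)+\eps$. Fix $x\in B_0$ and integrate \eqref{eq:confine} over the points $z$ provided by Proposition~\ref{prop:holes}. The points $R(z+x)$ lie in $\Lambda_{e^{-\alpha}L}$ for large $n$. Thus, almost surely for large $n$,
\[
I_n^-\ge\tfrac14R^{-d}e^{-(\chi(\alpha)+2\eps)n}.
\]
Next take $M\ge1\vee\chi(\alpha)$ with $C_dM^{-2}\le\eps$. If $Rx\in\Lambda_{e^\alpha L}$ and $n$ is large, all the points $z$ in \eqref{eq:sum} belong to $\Lambda_L$. So \eqref{eq:good} gives
\[
\EE[I_n^+;\,\Omega_R]\le n^Ce^{-(\chi(\alpha)-3\eps)n}.
\]
By Markov's inequality, the bound on $\PP(\Omega_R^c)$ and the Borel--Cantelli lemma, almost surely $I_n^+\le e^{-(\chi(\alpha)-4\eps)n}$ for large $n$. \qed

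\appendix

\section{Proof of Lemma~\ref{lem:relax}}\label{app:relax}

We use the following form of the quasi-continuity of Sobolev functions \cite[Theorem 6.2.1]{AH}. Given $\psi\in H^1(\R^d)$ and $\rho>0$, there are an open set $G$ and a function $g$ with $0\le g\le1$, $g=1$ almost everywhere on $G$ and $\|g\|_{H^1}\le\rho$, such that every point of $G^c$ is a Lebesgue point of $\psi$ and the Lebesgue value $\tilde\psi$ is continuous on $G^c$.

\smallskip\noindent\textbf{Step 1. A compact support.} Let $\psi\in\cK_M$ and $\eps>0$. Put
\[
f=\min\{(\psi-\delta)_+,1/\delta\}\,(1-g),\qquad K=\{x\in G^c:\tilde\psi(x)\ge\delta\}.
\]
The set $K$ is compact, and $f=0$ almost everywhere outside it. As $\rho\to0$ and then $\delta\to0$, we have $f\to\psi$ in $H^1$. Fix these parameters so that $f\neq0$ and $\cE(f)\le(\cE(\psi)+\eps)\|f\|_2^2$.

\smallskip\noindent\textbf{Step 2. Its projections.} Fix $E$ and let $D_E=\{y\in E:T\psi(E,y)=0\}$. Since $\psi\ge0$, it vanishes almost everywhere on $D_E+E^\perp$. Every $x\in K$ is a Lebesgue point with a positive value. Hence, as $r\to0$,
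\[
r^{d-m}\,\big|\{y\in D_E:|y-P_Ex|<r\}\big|\le C\big|\{x':|x'-x|<2r,\ \psi(x')=0\}\big|=o(r^d).
\]
So $D_E$ has density zero at every point of $P_EK$. By Lebesgue's density theorem, $|P_EK\cap D_E|=0$. Integrating over $E$, we get $\Phi_S(K)\le\Phi_S(\psi)$ for every $S$.

\smallskip\noindent\textbf{Step 3. An open neighbourhood.} Let $U$ be the open $r$-neighbourhood of $K$. Then $f\in H^1_0(U)$, so $\mu(U)\le\cE(\psi)+\eps$. Since $P_EK$ is compact, $|P_EU|$ decreases to $|P_EK|$ as $r\downarrow0$. By dominated convergence, for small $r$ and all $S$ at once,
\[
\Phi_S(U)\le\Phi_S(K)+\Phi(U)-\Phi(K)\le\Phi_S(\psi)+\eps .
\]
If $\psi$ is $\alpha$-admissible, it follows that $(1+\eps/\alpha)^{-1/m}U\in\cU_\alpha$. We use this set in the definitions of $\chi(\alpha)$ and $\kappa_*$, and let $\eps\to0$. \qed

\section{Proof of Lemma~\ref{lem:shadow}}\label{app:shadow}

Let $n\ge2$. For a compact set $K\subset\R^n$ of positive volume, define $r(K)$ by $|K|=\omega_nr(K)^n$, and likewise in subspaces. For a compactly supported probability measure $\sigma$, put $I(\sigma)=\iint|x-y|^{1-n}\,\sigma(dx)\,\sigma(dy)$. We write $\langle\cdot\rangle$ for the average over a uniform linear hyperplane $E$ of $\R^n$. Two known facts are needed.

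First, by Plancherel's formula,
\[
\big\langle\|P_E\sigma\|^2_{L^2(E)}\big\rangle=c_nI(\sigma),
\]
where $P_E\sigma$ is the image measure, identified with its density. This is the identity behind Mattila's capacity bound for projections \cite{Ma}. Second, the Riesz isocapacitary inequality \cite{Be,MH} states that the infimum of $I(\sigma)$ over probability measures on $K$ is at most the corresponding infimum for the closed ball of radius $r(K)$.

Consider the probability measure $\sigma_0$ on that ball with density proportional to $(r(K)^2-|x|^2)^{-1/2}$. Since $\int_{-s}^s(s^2-v^2)^{-1/2}\,dv=\pi$ for every $s>0$, all its hyperplane projections are uniform. For $\sigma$ supported on $K$, the Cauchy--Schwarz inequality gives $|P_EK|^{-1}\le\|P_E\sigma\|_2^2$. Therefore
\[
\big\langle|P_EK|^{-1}\big\rangle\le c_n\inf_{\sigma(K)=1}I(\sigma)\le c_nI(\sigma_0)=\frac1{\omega_{n-1}r(K)^{n-1}} .
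\]
By Jensen's inequality, $\langle\log r(P_EK)\rangle\ge\log r(K)$.

A uniform $m$-dimensional subspace of $\R^d$ is obtained by choosing $d-m$ successive uniform hyperplanes. Iterating the last inequality, we see that the mean of $\log r(P_EK)$ over such subspaces is at least $\log r(K)$, for every compact $K\subset\R^d$ of positive volume. A second use of Jensen's inequality gives $\Phi(K)\ge u\,\omega_mr(K)^m$. The lemma follows by exhausting $U$ with compact sets. \qed

\end{document}
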